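\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

\begin{document}
\title{Sharp Limits on the Anharmonicity of Superconducting Diode Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superconducting diode shunted by a capacitor can serve as a qubit, and simulations of one current-phase relation have suggested that an intermediate diode efficiency $\eta$ best isolates two levels. However, the performance allowed by a given pair of critical currents has remained unknown. Here we determine it over all current-phase relations. We prove that no adjacent-level spacing or anharmonicity that persists at all offset charges can exceed $\gamma(\eta)(4E_{\rm C}E_{\rm J}^2)^{1/3}$, where $E_{\rm C}$ is the charging energy, $E_{\rm J}$ is set by the mean critical current, and $\gamma$ is given by an Airy equation. Sawtooth potentials approach this limit with exponentially small charge dispersion. The limit has no intermediate optimum: it falls with $\eta$ at fixed mean critical current and rises by up to 33\% at fixed weaker critical current. Even a nearly ideal diode can retain 18\% relative anharmonicity in a single well. These results follow from a sharp bound on every spectral gap of a one-dimensional Schr\"odinger operator with a bounded force.
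\end{abstract}

\section*{Introduction}

Superconducting diodes carry a larger supercurrent in one direction than in the other~\cite{nadeem}. In terms of the forward and reverse critical currents, $I_{\rm C}^\pm$, their efficiency is
\begin{equation}
\eta=\frac{|I_{\rm C}^+|-|I_{\rm C}^-|}{|I_{\rm C}^+|+|I_{\rm C}^-|}.
\end{equation}
Because they are nonlinear as well as nonreciprocal, these elements are now being considered for quantum circuits~\cite{zhong,landscape,dirnegger}. Zhong, Kochan, \v{Z}uti\'c and Wu~\cite{zhong} measured $\eta=27.6\%$ in twisted NbSe$_2$ and simulated a transmon with a tilted-cosine potential. They concluded that an intermediate efficiency is optimal for preserving anharmonicity and a two-level system.

Recent studies also show how strongly anharmonicity depends on the shape of the current-phase relation (CPR). A conventional transmon has an anharmonicity of about $-E_{\rm C}$~\cite{koch}. Larger values are reported for flux-frustrated semiconductor junctions~\cite{liu} and predicted for $d$-wave~\cite{dmon} and altermagnetic~\cite{alter} junctions. Closest to our work is the Fraunhofer qubit of Ma \emph{et al.}~\cite{ma}. Its symmetric triangular well has Airy levels and an anharmonicity of $-0.65\,E_{\rm C}^{1/3}E_{\rm J}^{2/3}$, with $E_{\rm J}$ the slope of the well.

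However, each of these results concerns a particular family of CPRs. None identifies the best possible performance, or separates the role of $\eta$ from that of the chosen model. Doing so requires a bound on spectral gaps in terms of the largest and smallest \emph{slopes} of a periodic potential. Gap estimates for such potentials are classical~\cite{putnam,eastham69}. Optimizers are known when the \emph{values} of the potential are bounded~\cite{paul,kao}, and the bands of the symmetric triangular lattice have been analyzed in detail~\cite{boumaza}. To our knowledge, the sharp bound under a slope constraint has not been found.

Here we prove that no gap, however high in the spectrum, exceeds the first gap of a V-shaped well with the extreme slopes. This gives the limit on qubit frequency and anharmonicity at every efficiency. We then construct potentials that approach the limit and determine how it depends on $\eta$. The work is analytical, and the longer proofs are in Methods.

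\section*{Results}

\subsection*{Diode model}

We consider the capacitively shunted element
\begin{equation}
\hat H=4E_{\rm C}(\hat n-n_g)^2+U(\hat\varphi),\qquad I(\varphi)=\frac{2e}{\hbar}U'(\varphi),
\label{H}
\end{equation}
where $n_g$ is the offset charge and $U$ is any nonconstant, $2\pi$-periodic Lipschitz function. The critical currents are the essential supremum and infimum of $I$. We orient the diode so that $\eta\ge0$. Since $I$ has zero mean, $\eta<1$. With $E_{\rm J}=\hbar(|I_{\rm C}^+|+|I_{\rm C}^-|)/4e$,
\begin{equation}
-(1-\eta)E_{\rm J}\le U'\le(1+\eta)E_{\rm J}.
\label{slopes}
\end{equation}
The CPR of Ref.~\cite{zhong}, proportional to $\sin(\varphi-\arcsin\eta)+\eta$, obeys the same inequalities but has a nonzero mean. Its potential is that of a current-biased junction, whose levels are metastable~\cite{martinis}. Theorem~1 below also covers every continuation of that well that is bounded below and respects Eq.~(\ref{slopes}).

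We measure phase in units of $\ell=(4E_{\rm C}/E_{\rm J})^{1/3}$ and energy in units of
\begin{equation}
E_*=(4E_{\rm C}E_{\rm J}^2)^{1/3}.
\end{equation}
The Hamiltonian becomes
\begin{equation}
h=-\frac{d^2}{dx^2}+V(x),\qquad -a\le V'\le b,
\label{h}
\end{equation}
with $a=1-\eta$, $b=1+\eta$ and period $L=2\pi/\ell$. The offset charge enters as a Bloch boundary condition. We write $E_k(n_g)$ for the levels of $\hat H$, $\Delta_k=E_{k+1}-E_k$ for their spacings, and $\alpha=\Delta_1-\Delta_0$ for the anharmonicity. The qubit frequency is $\Delta_0/\hbar$.

\subsection*{Results on critical currents and level spacings}

For any $a,b>0$, our reference potential is the V-shaped well
\begin{equation}
K(x)=\max(-ax,\,bx).
\end{equation}
Matching Airy functions at $x=0$ shows that its levels $\kappa_0<\kappa_1<\cdots$ are the roots of
\begin{equation}
a^{1/3}\Ai'\!\Big(\frac{-\kappa}{a^{2/3}}\Big)\Ai\!\Big(\frac{-\kappa}{b^{2/3}}\Big)
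+b^{1/3}\Ai\!\Big(\frac{-\kappa}{a^{2/3}}\Big)\Ai'\!\Big(\frac{-\kappa}{b^{2/3}}\Big)=0 .
\label{airy}
\end{equation}
We define
\begin{equation}
g(a,b)=\kappa_1-\kappa_0,\qquad \gamma(\eta)=g(1-\eta,1+\eta).
\end{equation}
By scaling, $g$ is homogeneous of degree $2/3$. We will use the zeros $\zeta_1=2.3381$, $\zeta_2=4.0879$, $\zeta_3=5.5206$ of $\Ai(-\zeta)$ and the zeros $\zeta_1'=1.0188$, $\zeta_2'=3.2482$ of $\Ai'(-\zeta)$~\cite{as}.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $V$ be Lipschitz and bounded below on $\mathbb R$, with $-a\le V'\le b$ almost everywhere. Every open interval that lies above the bottom of the spectrum of $h$ and contains no spectrum has length at most $g(a,b)$. Equality holds for the first gap of $V=K$.}

\medskip
No symmetry, convexity or periodicity is assumed, and $V$ may have any number of wells. Because the offset charge of a transmon drifts, the useful figures of merit are those that hold for all $n_g$. Theorem~1 bounds them directly.

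\medskip\noindent\textbf{Theorem 2.} \emph{For every CPR, every ratio $E_{\rm J}/E_{\rm C}$ and every $k\ge0$,}
\begin{equation}
\min_{n_g}\Delta_k\le\gamma(\eta)E_*,\qquad \min_{n_g}|\alpha|\le\gamma(\eta)E_* .
\label{main}
\end{equation}

To see this, recall that $E_k(n_g)$ sweeps out the $k$th band of the operator on the line. On $0\le n_g\le1/2$ it increases for even $k$ and decreases for odd $k$~\cite{eastham73}. The minimum of $\Delta_k$ is therefore the gap above band $k$, which proves the first inequality. In particular,
\[
\alpha(0)\le\Delta_1(0)\le\gamma E_*,\qquad \alpha(1/2)\ge-\Delta_0(1/2)\ge-\gamma E_* .
\]
By continuity, $\alpha$ takes a value in $[-\gamma E_*,\gamma E_*]$, which proves the second. At any other offset charge, $|\alpha|$ can exceed the limit only by its own charge dispersion.

\subsection*{Optimal designs: One and two wells per period}

We next show that Eq.~(\ref{main}) cannot be improved. Consider a sawtooth potential with slopes $-a$ and $b$ and with $r$ wells per period. Place its minima at fixed heights $w_1,\dots,w_r$ and all its maxima at the height
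\begin{equation}
B=\frac1r\Big(\frac{abL}{a+b}+\sum_i w_i\Big),
\label{B}
\end{equation}
which makes the period $L$. The CPR takes only the values $I_{\rm C}^\pm$, so its efficiency is exactly $\eta$.

\medskip\noindent\textbf{Theorem 3.} \emph{(i) Fix $\eta$ and $w_1,\dots,w_r$, and let $E_{\rm J}/E_{\rm C}\to\infty$. For each $k$, the level $E_k(n_g)/E_*$ equals the corresponding member of the ordered list $\{w_i+\kappa_j\}$, up to an error $O(e^{-c\sqrt{E_{\rm J}/E_{\rm C}}})$ that is uniform in $n_g$, with $c>0$.}

\emph{(ii) At every finite $E_{\rm J}/E_{\rm C}$, the sawtooth with one well is the only potential obeying Eq.~(\ref{slopes}) that maximizes $\min_{n_g}\Delta_0$, up to a translation and an additive constant.}

\medskip
With $k+1$ equal wells, part (i) gives $\Delta_k/E_*\to\gamma$, so the first bound is sharp for every $k$. With two wells at heights $0$ and $\delta\in[0,\gamma]$, the three lowest levels tend to $\kappa_0$, $\kappa_0+\delta$ and $\kappa_1$. Hence
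\begin{equation}
\Delta_0/E_*\to\delta,\qquad \alpha/E_*\to\gamma(\eta)-2\delta .
\label{two}
\end{equation}
Every anharmonicity between $-\gamma E_*$ and $\gamma E_*$ is thus approached with exponentially small charge dispersion. At $\eta=0$ the limit is $2.09\,E_{\rm C}^{1/3}E_{\rm J}^{2/3}$, which is 3.2 times the magnitude for the triangular well of Ref.~\cite{ma} at the same slope. The extreme values are approached as one of the two spacings closes. The choice $\delta=\gamma/4$ keeps both open, with $\Delta_1=3\Delta_0$, and still gives 1.6 times the triangular-well value.

A single well has a relative anharmonicity that stays finite in the transmon limit,
\begin{equation}
\frac{\alpha}{\Delta_0}\to\frac{\kappa_2-\kappa_1}{\kappa_1-\kappa_0}-1 .
\label{one}
\end{equation}
At $\eta=0$ this is the triangular-well value, $-31.0\%$. As $\eta\to1$, the steep side acts as a hard wall and Eq.~(\ref{one}) tends to $(\zeta_3-\zeta_2)/(\zeta_2-\zeta_1)-1=-18.1\%$. An efficiency arbitrarily close to 100\% is therefore compatible with a strongly anharmonic, charge-insensitive qubit, provided that $E_{\rm J}/E_{\rm C}$ is large enough.

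The jumps in these CPRs are not essential. Convolving $U$ with a Jackson kernel of degree $N$, which is nonnegative and has first absolute moment $O(1/N)$, preserves Eq.~(\ref{slopes}). It changes $U$, and hence every level, by $O(E_{\rm J}/N)$, and the critical currents converge to their original values. Thus $N\gg(E_{\rm J}/E_{\rm C})^{1/3}$ harmonics suffice to approach the limit. Circuits that synthesize prescribed harmonics have been proposed~\cite{bozkurt}.

\subsection*{Dependence on diode efficiency}

Having found the limit at each $\eta$, we can ask which efficiency is best. The answer depends on which current is held fixed, but for neither natural choice is it an intermediate value.

\medskip\noindent\textbf{Theorem 4.} \emph{At fixed mean critical current, the limit is strictly decreasing: $\gamma'(\eta)<0$ for $0<\eta<1$. At fixed weaker critical current it is strictly increasing: $\gamma(\eta)/(1-\eta)^{2/3}$ rises from $\zeta_1-\zeta_1'$ at $\eta=0$ to $\zeta_2-\zeta_1$ as $\eta\to1$.}

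\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$\eta$ & $\gamma(\eta)$ & $\gamma(\eta)/(1-\eta)^{2/3}$ & one-well $\alpha/\Delta_0$\\
\midrule
0 & 1.319 & 1.319 & $-31.0\%$\\
27.6\% & 1.23 & 1.52 & $-27\%$\\
$\to100\%$ & 0 & 1.750 & $-18.1\%$\\
\bottomrule
\end{tabular}
\caption{The limit at fixed mean and at fixed weaker critical current, and the relative anharmonicity of Eq.~(\ref{one}). The middle row is read from Eq.~(\ref{airy}) using Airy-function tables~\cite{as} and is not used in any proof.}
\label{tab}
\end{table}

Table~\ref{tab} shows that the efficiency of Ref.~\cite{zhong} lowers the limit by about 7\% at fixed mean critical current and raises it by about 15\% at fixed weaker critical current. Theorems~2 and~4 also give a condition that involves only the weaker current,
\begin{equation}
\min_{n_g}\Delta_k,\ \ \min_{n_g}|\alpha|\ \le\ (\zeta_2-\zeta_1)\,(4E_{\rm C})^{1/3}\Big(\frac{\hbar|I_{\rm C}^-|}{2e}\Big)^{2/3}.
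\label{weak}
\end{equation}
For example, a charge-insensitive 5\,GHz qubit with a charging energy of 250\,MHz needs a critical current of at least 9.7\,nA in both directions, whatever its CPR.

\section*{Discussion}

Our results replace an optimum found within one model by a limit valid for every CPR. They support the conclusion of Ref.~\cite{zhong} that maximal rectification need not be beneficial, since at fixed mean critical current it lowers the limit. They also show that an intermediate optimum is a feature of a restricted family of potentials. Over all CPRs, the attainable frequency and anharmonicity are set by $E_{\rm C}$ and the weaker critical current, and the stronger current changes them by at most a factor of 1.33.

Three limitations should be noted. First, Eq.~(\ref{H}) describes one conservative mode, and switching currents set by vortex entry need not equal the extrema of its CPR. Second, our statements concern spectra, not gate or transfer fidelities. In the two-well design the qubit states occupy different wells, so their direct coupling to a drive is weak. Third, we have not found the largest anharmonicity at a prescribed qubit frequency. For charge-insensitive qubits, Eq.~(\ref{two}) reaches $\alpha=\gamma E_*-2\Delta_0$, while Theorem~2 gives $\alpha\le\gamma E_*-\Delta_0$. Closing this interval is a natural next step.

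\section*{Methods}

\subsection*{Decaying solutions}

To prove Theorem~1 we may assume $a\le b$, by reflection. We may also assume that $V'$ stays in a compact subinterval of $(-a,b)$. The general case follows by multiplying $a$ and $b$ by $1+\epsilon$ and letting $\epsilon\to0$.

We use standard Weyl and Sturm theory~\cite{teschl,gst}. For real $\lambda$ outside the spectrum, $h\psi=\lambda\psi$ has real solutions $\psi_\pm$ that are square integrable at $\pm\infty$. They are linearly independent and can be chosen analytic in $\lambda$. Since $V$ is bounded below, $\psi_\pm'$ and $|V|^{1/2}\psi_\pm$ are also square integrable at the respective ends. For $K$, such solutions exist at every $\lambda$, and they are dependent exactly at the $\kappa_j$. Quantities belonging to $K$ carry a tilde.

Write $(\psi,\psi')=R(\sin\theta,\cos\theta)$. The Pr\"ufer angles obey
\begin{equation}
\partial_x\theta=\cos^2\theta+(\lambda-V)\sin^2\theta,\qquad
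\partial_\lambda\theta_-=M_-,\qquad \partial_\lambda\theta_+=-M_+,
\label{prufer}
\end{equation}
where $M_-=R(x)^{-2}\int_{-\infty}^x\psi_-^2$ and $M_+=R(x)^{-2}\int_x^\infty\psi_+^2$. For any solution, define
\begin{equation}
P=\psi'^2+(\lambda-V)\psi^2,\qquad\text{so that}\qquad P'=-V'\psi^2 .
\label{P}
\end{equation}
At a decaying end both $P$ and $P'$ are integrable, so $P\to0$. Integrating Eq.~(\ref{P}) from $-\infty$ gives
\begin{equation}
aM_->\cos^2\theta_-+(\lambda-V)\sin^2\theta_- .
\label{simple}
\end{equation}
For $K$ at $x\le0$, the same relation holds with equality.

\subsection*{Comparison of norms}

Equation~(\ref{simple}) is too weak where the potential is high. The following lemma handles that case. It uses cumulative probability as the coordinate, a device familiar from one-dimensional isoperimetry~\cite{bobkov}.

\medskip\noindent\textbf{Lemma.} \emph{Let $\psi$ and $\tilde\psi$ be decaying solutions on $[0,\infty)$ for potentials $V$ and $\tilde V$, possibly at different energies. Suppose that they have the same value and derivative at $0$, and that $\tilde\psi$ has no zero on $[0,\infty)$. Assume one of the following:}
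\begin{enumerate}
\item[(A)] \emph{$V'<b$ and $\tilde V'=b$.}
\item[(B)] \emph{$-a<V'<b$; $\tilde V'=-a$ up to some point and $\tilde V'=b$ beyond it; $P(0)\le\tilde P(0)$; and $\tilde P(0)\ge0$.}
\end{enumerate}
\emph{Then $m=\int_0^\infty\psi^2$ is strictly larger than $\tilde m=\int_0^\infty\tilde\psi^2$.}

\medskip\noindent\emph{Proof.} Regard $\rho=\psi^2$ and $P$ as functions of $p=\int_0^x\psi^2$, and treat $\tilde\psi$ likewise with its own coordinate. Then $dP/dp=-V'$ and $P(m)=0$. Wherever $\psi\ne0$,
\begin{equation}
\frac{d\rho}{dp}=\frac{2\psi'}{\psi},\qquad \frac{d^2\rho}{dp^2}=-\frac{2P}{\rho^2}.
\label{rho}
\end{equation}
In case (A), $\tilde P(p)=b(\tilde m-p)$. In case (B), $\tilde P(p)=\min\{\tilde P(0)+ap,\ b(\tilde m-p)\}$. In both cases $\tilde P\ge0$.

Suppose that $m\le\tilde m$. We have $P(p)<b(m-p)$ for $p<m$, and in case (B) also $P(p)\le P(0)+ap$. Thus $P\le\tilde P$ on $[0,m]$. Let $p_1$ correspond to the first zero of $\psi$, with $p_1=m$ if there is none. On $[0,p_1)$, the difference $D=\rho-\tilde\rho$ satisfies
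\[
\frac{d^2D}{dp^2}\ge qD,\qquad q=\frac{2\tilde P(\rho+\tilde\rho)}{\rho^2\tilde\rho^2}\ge0,\qquad D(0)=\frac{dD}{dp}(0)=0 .
\]
Since $q\ge0$, the variation-of-constants kernel for this initial-value problem is nonnegative. Hence $D\ge0$, and so $D$ is convex and nondecreasing.

As $p\to p_1$, we have $\rho\to0$ and $D\to-\tilde\rho(p_1)\le0$. It follows that $D\equiv0$ and $\tilde\rho(p_1)=0$, which forces $p_1=m=\tilde m$. Equation~(\ref{rho}) now gives $P\equiv\tilde P$. This is impossible, because near $p=m$ we have $P<b(m-p)=\tilde P$. \hfill$\square$

\subsection*{Choice of the matching point}

Suppose that Theorem~1 fails. Then some closed interval $[\mu-g,\mu]$ above the bottom of the spectrum contains no spectrum. We will match $V$ at energy $\mu$ to the first excited state of $K$.

Let $\xi$ be the only zero of that state. Then $\kappa_1$ is the lowest Dirichlet eigenvalue of $K$ on each side of $\xi$. If $\xi>0$, domain monotonicity would give $\zeta_1b^{2/3}<\kappa_1<\zeta_1a^{2/3}$, contrary to $a\le b$. Thus $\xi\le0$, and $\kappa_1-K(\xi)=\zeta_1a^{2/3}$. Moreover, for $\lambda<\kappa_1$,
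\begin{equation}
\tilde\psi_-\ne0\ \text{ on }(-\infty,\xi],\qquad \tilde\psi_+\ne0\ \text{ on }[\xi,\infty).
\label{nodeless}
\end{equation}
Let $\Theta$ be the angle of the first excited state, with $\Theta(\xi)=0$. On $[\xi,0]$ we have $\kappa_1-K\ge\zeta_1a^{2/3}$, so $\Theta$ is strictly increasing there.

The solution $\psi_-(\cdot,\mu)$ has a zero $x_0$, since a solution without zeros would imply $h\ge\mu$. Set $\theta_-(x_0,\mu)=0$. This angle is positive for $x>x_0$, because it crosses multiples of $\pi$ only upward. Until it first reaches $\Theta(0)$, the equation $\Theta(s)=\theta_-(x,\mu)$ defines a continuous function $s(x)\in[\xi,0]$. Put
\[
d(x)=[\mu-V(x)]-[\kappa_1-K(s(x))].
\]
If $d(x_0)\le0$, stop at $x_0$. Otherwise move to the right and stop as soon as $d=0$ or $s=0$. This occurs within a finite distance, since $\partial_x\theta_-\ge\min(1,\zeta_1a^{2/3})$ while $d>0$. At the stopping point $z$, the values $s$ and $d$ satisfy
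\begin{equation}
\theta_-(z,\mu)=\Theta(s),\qquad d<0\Rightarrow s=\xi,\qquad d>0\Rightarrow s=0 .
\label{choice}
\end{equation}

\subsection*{Proof of the gap bound}

Keep $z$ and $s$ fixed and lower both energies by $\tau\in[0,g]$. Define
\[
\phi_\pm(\tau)=\theta_\pm(z,\mu-\tau),\qquad \tilde\phi_\pm(\tau)=\tilde\theta_\pm(s,\kappa_1-\tau).
\]
The local kinetic energies $\mu-\tau-V(z)$ and $\kappa_1-\tau-K(s)$ differ by $d$ for all $\tau$. Since $\psi_\pm$ are independent, we can choose branches such that
\[
\phi_-(0)=\tilde\phi_-(0)=\Theta(s),\qquad \tilde\phi_+(0)=\Theta(s)-\pi<\phi_+(0)<\Theta(s).
\]
By Eq.~(\ref{prufer}), $\tilde\phi_--\tilde\phi_+$ decreases strictly from $\pi$. It next reaches a multiple of $\pi$ at the eigenvalue $\kappa_0$, so $\tilde\phi_-(g)=\tilde\phi_+(g)$. Whenever an angle for $V$ equals its counterpart for $K$, we normalize both solutions by $R=1$, so that their values and derivatives agree.

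\emph{Left solutions.} Suppose that $\phi_-(\tau)=\tilde\phi_-(\tau)$. We claim that $M_->\tilde M_-$. For $d\ge0$ this follows from Eq.~(\ref{simple}). For $d<0$ we have $s=\xi$. If $\tau=0$, both angles vanish and Eq.~(\ref{simple}) again applies. If $\tau>0$, we use Eq.~(\ref{nodeless}) and the mirror image of case (A), with slope $a$ in place of $b$. Thus $\phi_--\tilde\phi_-$ has a negative derivative at each of its zeros. It starts at zero, so it is negative on $(0,g]$.

\emph{Right solutions.} Suppose that $\phi_+(\tau)=\tilde\phi_+(\tau)$ with $\tau>0$. We claim that $M_+>\tilde M_+$. By Eq.~(\ref{nodeless}), $\tilde\psi_+$ has no zero on $[s,\infty)$. For $d>0$ we have $s=0$, and case (A) applies. For $d\le0$ we have $P(z)\le\tilde P(s)$, and case (B) applies once we check that $\tilde P(s)\ge0$.

Let $\lambda=\kappa_1-\tau$ and $y(\lambda)=\tilde\psi_+'(s)/\tilde\psi_+(s)$. The check is immediate if $\lambda\ge K(s)$. Otherwise $\kappa_0\le\lambda<K(s)$, so the positive ground state $u$ of $K$ is convex and increasing on $(-\infty,s]$, and $y(\kappa_0)>0$. By Eqs.~(\ref{prufer}) and (\ref{nodeless}), $y$ increases on $[\kappa_0,\kappa_1)$. Therefore
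\[
\frac{\tilde P(s)}{\tilde\psi_+(s)^2}=y(\lambda)^2+\lambda-K(s)\ge y(\kappa_0)^2+\kappa_0-K(s)=\frac{a}{u(s)^2}\int_{-\infty}^s u^2>0 .
\]
Thus $\phi_+-\tilde\phi_+$ would have a positive derivative at any zero in $(0,g]$. It starts positive, so it has no such zero.

Combining the two sides gives
\[
\phi_-(g)<\tilde\phi_-(g)=\tilde\phi_+(g)<\phi_+(g),
\]
whereas $\phi_-(0)>\phi_+(0)$. The two angles must coincide at some intermediate $\tau$. Then $\psi_-$ and $\psi_+$ are dependent at an energy in $[\mu-g,\mu]$, a contradiction. This proves Theorem~1. \hfill$\square$

\subsection*{Sawtooth potentials}

For Theorem~3(i), cut one period at its $r$ maxima. By the min-max principle, Neumann and Dirichlet conditions at the cuts give lower and upper bounds on every level, independent of $n_g$. Each cell is a copy of $K+w_i$ truncated at height $B$.

Consider energy $w_i+\kappa$ on a side of slope $\sigma\in\{a,b\}$. The solution obeying the end condition is $\Ai(t)+\varepsilon\Bi(t)$, with $t=\sigma^{1/3}|x|-\kappa/\sigma^{2/3}$. Here $\varepsilon$ is $-\Ai/\Bi$ or $-\Ai'/\Bi'$, evaluated at $t=(B-w_i-\kappa)/\sigma^{2/3}$. The Airy asymptotics~\cite{as} give $\varepsilon=O(e^{-c'B^{3/2}})$, uniformly for $\kappa$ in bounded complex sets. The eigenvalue equation of the cell therefore differs from Eq.~(\ref{airy}) by this amount.

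The roots of Eq.~(\ref{airy}) are real and simple, and the cell has no eigenvalue with $\kappa<0$. By Rouch\'e's theorem, each cell eigenvalue lies within $O(e^{-c'B^{3/2}})$ of the corresponding $w_i+\kappa_j$. Equation~(\ref{B}) shows that $B^{3/2}$ grows as $\sqrt{E_{\rm J}/E_{\rm C}}$, which proves part (i).

For part (ii) we adapt the variational argument of Refs.~\cite{paul,kao} and the sign counting of Ref.~\cite{ab} to a constraint on slopes. The admissible $L$-periodic potentials with $V(0)=0$ form a convex set that is compact in the uniform norm. The first gap $G$ is continuous on this set and positive for a weak cosine, so it has a positive maximum. At a maximizer, its edges are simple antiperiodic eigenvalues. Their real normalized eigenfunctions, $u$ for the lower edge and $v$ for the upper, each have one zero per period~\cite{eastham73}.

Translate so that $u>0$ on $(0,L)$. By Sturm comparison, $v$ vanishes inside this interval, and we take it negative before its zero. The Wronskian $W=uv'-u'v$ is positive at both ends. Since $W'=-Guv$, it first rises and then falls, so $W>0$ throughout. Hence $v/u$ increases from $-\infty$ to $\infty$, and $u^2-v^2$ changes sign exactly twice. The periodic function $F(x)=\int_0^x(u^2-v^2)$ is therefore strictly monotone on each of two complementary arcs.

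First-order optimality toward any admissible $V_1$ gives
\[
0\ge\int_0^L(V_1-V)(v^2-u^2)=\int_0^L(V_1'-V')F .
\]
So $V'$ maximizes $\int_0^L fF$ among zero-mean functions with $-a\le f\le b$. This forces $V'=b$ on a superlevel set of $F$, which is a single arc, and $V'=-a$ elsewhere. \hfill$\square$

\subsection*{Variation with efficiency}

The well with slopes $(-a,b)$ satisfies the hypotheses of Theorem~1 for any $b_1>b$, so $g(a,b)\le g(a,b_1)$. At $b=a$, the three lowest levels are $(\zeta_1',\zeta_1,\zeta_2')\,a^{2/3}$. As $b\to\infty$, monotone convergence of quadratic forms gives the Dirichlet levels on a half-line, $\kappa_j\to\zeta_{j+1}a^{2/3}$. The function $g$ is analytic and nonconstant in $b$, so its increase is strict. Together with homogeneity, this proves the second part of Theorem~4 and the two limiting values of Eq.~(\ref{one}).

For the first part, take $a=1-\eta<b=1+\eta$. Since $\partial K/\partial\eta=x$, we have $d\kappa_j/d\eta=\langle x\rangle_j$. Let $\psi$ be a normalized eigenfunction with eigenvalue $\kappa$ and with weights $m_\pm$ on the two sides of the origin. Equation~(\ref{P}) gives $P(0)=am_-=bm_+=ab/(a+b)$. For $x>0$, direct differentiation shows that
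\[
\frac{d}{dx}\big[(x-\kappa/b)P-\psi\psi'\big]=3(\kappa-bx)\psi^2 .
\]
Integrating this identity and its mirror image yields
\[
3b\int_0^\infty x\psi^2=2\kappa m_+-\psi(0)\psi'(0),\qquad
3a\int_{-\infty}^0|x|\psi^2=2\kappa m_-+\psi(0)\psi'(0).
\]
Put $y_j=\psi_j'(0)/\psi_j(0)$ for $j=0,1$. These are finite, because $\xi=0$ would require $a=b$. Using $\psi_j(0)\psi_j'(0)=P(0)\,y_j/(y_j^2+\kappa_j)$, we obtain
\begin{equation}
-3\gamma'(\eta)=2g\Big(\frac1a-\frac1b\Big)+\frac{y_1}{y_1^2+\kappa_1}-\frac{y_0}{y_0^2+\kappa_0}.
\label{deriv}
\end{equation}

With $A(\zeta)=\Ai'(-\zeta)/\Ai(-\zeta)$, the matching condition reads
\[
y_j=-a^{1/3}A(\kappa_j/a^{2/3})=b^{1/3}A(\kappa_j/b^{2/3}).
\]
Below $\zeta_2$, the function $A$ is positive exactly on $(\zeta_1',\zeta_1)$ and $(\zeta_2',\zeta_2)$. Comparison with $a|x|$ and with the half-line gives $\zeta_1'\le\kappa_0/a^{2/3}<\zeta_1$, so $y_0\le0$. If $y_1\ge0$, the right side of Eq.~(\ref{deriv}) is therefore positive.

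Suppose instead that $y_1<0$. The first excited state has one zero for $x<0$ and none for $x\ge0$, so $\zeta_1<\kappa_1/a^{2/3}<\zeta_2$ and $\kappa_1/b^{2/3}<\zeta_1$. The sign of $A$ then gives $\zeta_2'a^{2/3}<\kappa_1<\zeta_1'b^{2/3}$. Hence $b>5a$ and $g>(\zeta_2'-\zeta_1)a^{2/3}>0.9\,a^{2/3}$. The first term in Eq.~(\ref{deriv}) exceeds $1.4\,a^{-1/3}$, while the second has magnitude at most $1/(2\sqrt{\kappa_1})<0.3\,a^{-1/3}$. The right side is again positive, which completes the proof of Theorem~4. \hfill$\square$

\section*{Data Availability}
No experimental or simulated data were generated in this work.

\end{document}
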